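\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\maxtb}{\overline{\operatorname{tb}}}
\newcommand{\maxsl}{\overline{\operatorname{sl}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\xist}{\xi_{\mathrm{st}}}
\newcommand{\peak}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Whitehead doubles]{Legendrian and transverse Whitehead doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etnyre, Ng, and V\'ertesi classified the Legendrian and transverse representatives of the twisted Whitehead doubles of the unknot, and Etnyre and V\'ertesi went on to companions that are uniformly thick and Legendrian simple. We find all values of the classical invariants for every twisted double of every knot, and deduce the braid index of every such double. The smallest braid index of a double was expected to equal the arc index of the companion. We show that it can be one less, and that this happens exactly when the $(2,-1)$-cable of the companion or of its mirror has maximal Thurston--Bennequin number $-1$. We also show that Legendrian large cables occur only for Lagrangian slice knots and slopes $-1/p$. The proofs use bypasses on a twice-punctured disk, the splitting of symplectic fillings along mixed tori, and the classification of Legendrian twist knots.
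\end{abstract}

\maketitle

\section{Introduction}

All Legendrian and transverse knots below lie in $S^3$ with its standard contact structure $\xist$. For a knot type $K$, we write $\maxtb(K)$ and $\maxsl(K)$ for the maximal Thurston--Bennequin and self-linking numbers, $b(K)$ for the braid index, $\alpha(K)$ for the arc index, and $K^*$ for the mirror image.

Let $K_m$ be the twist knot made of a clasp and $m$ right-handed half twists, indexed as in \cite{ENV}. Thus $K_{-2}$ is the right-handed trefoil, $K_{-1}$ and $K_0$ are unknots, and $K_1$ is the left-handed trefoil. Let $B$ be an unknot encircling the two strands of the twist region. Map the exterior of $B$ onto a neighborhood of a knot $J$, preserving orientation and Seifert longitudes. The images of $K_{2n}$ and $K_{2n-1}$ are the \emph{$n$-twisted Whitehead doubles} $D_+(J,n)$ and $D_-(J,n)$ of the \emph{companion} $J$. The mirror of $D_\pm(J,n)$ is $D_\mp(J^*,-n)$.

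The problem of finding the braid index of these knots goes back to the work of Birman and Menasco \cite{BM} on essential tori in braid complements. In their picture, a satellite with winding number zero runs through a thin tube around an arc presentation of the companion. This leads to the bound $b\geq\alpha(J)$; see Nutt \cite{Nutt}. However, essential tori also occur in other positions \cite{KYNg}. Jin, Lee, and Stoimenow \cite{JLS} estimated the braid indices of doubles with the HOMFLY polynomial, and state the equality $\min_n b(D_\pm(J,n))=\alpha(J)$ as a conjecture.

By a theorem of Dynnikov and Prasolov \cite{DP}, this is a problem about the self-linking numbers of doubles. For doubles of the unknot it is solved by the classification of Etnyre, Ng, and V\'ertesi \cite{ENV}. Etnyre and V\'ertesi \cite{EV} treated Legendrian simple companions that are \emph{uniformly thick}, meaning that every solid torus in the knot type lies in a standard neighborhood of a Legendrian representative with maximal $\tb$. Without thickness, surprises occur. A Legendrian $(p,q)$-cable, where $p\geq 2$ is the longitudinal winding, is called \emph{large} if $\tb>pq$. Yasui \cite{Yasui} found nontrivial knots whose $(p,-1)$-cables have large representatives with $\tb=-1$; in particular he found such knots for $p=2$. We call $J$ \emph{wide} if its $(2,-1)$-cable has a Legendrian representative with $\tb=-1$.

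In this paper we make no assumption on the companion. Let $\RR(K)$ be the set of pairs $(\tb,|\rot|)$ realized by Legendrian representatives of $K$. For $r\in\{0,1\}$, let
\[
\peak{a}{r}=\{(a',r')\in\mathbb Z^2 : a'\leq a,\ r'\geq 0,\ a'+r'\leq a+r,\ a'+r' \text{ odd}\}
\]
be the set of pairs obtained from $(a,r)$ by stabilization. In Section~\ref{sec:geography} we define a number $\kappa(J)\in\{1,2,\dots,\infty\}$ that records how far a solid torus representing $J$ can be thickened past the slope $\maxtb(J)$. It equals $1$ for uniformly thick knots, and it is at least $3$ exactly when $J$ is wide.

\begin{theorem}[Geography of Legendrian Whitehead doubles]\label{thm:leg}
Let $J$ be any knot, and let $t=\maxtb(J)$.
\begin{enumerate}
\item $\RR(D_+(J,n))$ is $\peak{1}{0}$ for $n\leq t$, and $\peak{1-2(n-t)}{0}$ for $n>t$.
\item $\RR(D_-(J,n))$ is $\peak{-3}{0}$ for $n\leq t$, and $\peak{-2-2(n-t)}{1}$ for $n\geq t+2$.
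\item $\RR(D_-(J,t+1))$ is $\peak{-4}{1}$, $\peak{-3}{0}$, $\peak{-2}{1}$, or $\peak{-1}{0}$, according as $\kappa(J)$ is $1$, $2$, $3$, or at least $4$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Transverse Whitehead doubles and braid index]\label{thm:trans}
Let $J$ be any knot, and let $t=\maxtb(J)$ and $t^*=\maxtb(J^*)$.
\begin{enumerate}
\item We have
\begin{align*}
\maxsl(D_+(J,n))&=1-2\max(n-t,0),\\
\maxsl(D_-(J,n))&=-3-2\max(n-t-1,0),
\end{align*}
with one exception: if $J$ is wide, then $\maxsl(D_-(J,0))=-1$.
\item We have
\begin{align*}
b(D_+(J,n))&=\alpha(J)+\dist\bigl(n,[t,\,-t^*-1]\bigr),\\
b(D_-(J,n))&=\alpha(J)+\dist\bigl(n,[t+1,\,-t^*]\bigr),
\end{align*}
except that $b(D_+(J,0))=\alpha(J)-1$ if $J^*$ is wide, and $b(D_-(J,0))=\alpha(J)-1$ if $J$ is wide.
\end{enumerate}
\end{theorem}

In particular, the bound $b\geq \alpha(J)$ fails for the untwisted negative doubles of Yasui's knots. The next theorem shows that the exceptions are rare. For example, the conjectured equality holds for every knot that is not slice.

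\begin{theorem}[Large cables]\label{thm:cable}
Suppose the $(p,q)$-cable of $J$ has a large Legendrian representative. Then $q=-1$, $\maxtb(J)=-1$, and some Legendrian representative of $J$ bounds a Lagrangian disk in the standard $4$-ball.
\end{theorem}

Besides the cases covered by \cite{ENV,EV}, the equality $\maxtb(D_+(J,n))=1$ for $n\leq t$ is well known. Rudolph \cite{Rudolph95} related this range of framings to strong quasipositivity, which Iida and Suzuki \cite{IS} have recently shown to be equivalent to sharpness of the Bennequin inequality. Those results concern whether $\maxsl$ equals $1$, and do not give its other values. McCullough \cite{McCullough} showed that large cables force virtually overtwisted solid tori, and Chakraborty, Etnyre, and Min \cite{CEM} studied them further. Theorem~\ref{thm:cable} comes from applying the splitting theorem of Christian and Menke \cite{CM} to such tori. Note that we determine the classical invariants of doubles, and not their Legendrian isotopy classes.

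Our starting point is the main technical step of \cite{ENV}. There the circle $B$ is made Legendrian in the complement of a twist knot, and is destabilized along a twice-punctured disk until the dividing arcs of that disk are parallel. We do the same with the meridian of an arbitrary companion torus. Together with a restriction on the signs of the basic slices in the torus, this turns the torus into a copy of the exterior of a Legendrian unknot, and the double into a Legendrian twist knot. The one twist knot excluded from the argument of \cite{ENV}, namely $K_{-1}$, is the source of all our exceptions. Section~\ref{sec:background} collects the results we quote. Section~\ref{sec:geography} states two theorems about companion tori and derives the main results from them, and Section~\ref{sec:norm} proves those two theorems.

\section{Background and Preliminary Results}\label{sec:background}

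We use convex surfaces and bypasses as in \cite{EH,Honda}. Since only $|\rot|$ matters to us, contactomorphisms are allowed to reverse coorientation.

\subsection{Tight solid tori}

A solid torus \emph{represents} $J$ if its core has knot type $J$. On its boundary, the curve $p\lambda+q\mu$ has slope $q/p$, where $\lambda$ is the Seifert longitude and $\mu$ the meridian. The \emph{slope} of a tight solid torus with convex boundary is the slope of its dividing curves, which is never $\infty$. A standard neighborhood of a Legendrian knot $L$ has slope $\tb(L)$. It contains a standard neighborhood of either stabilization of $L$, and the region between the two is a basic slice whose sign is determined by the sign of the stabilization.

Let $V$ be a tight solid torus with two dividing curves of slope $s$. Put $m=\lfloor s\rfloor$, and let
\[
m=s_0<s_1<\dots<s_r=s
\]
be the shortest increasing path in the Farey graph. Let $1=p_0<p_1<\dots<p_r$ be the denominators of these slopes. If $s\geq m+1-1/k$, then $s_i=m+1-1/(i+1)$ for $i\leq k-1$. The \emph{Euler number} $e(V)$ is $\chi(R_+)-\chi(R_-)$, computed on any convex meridian disk bounded by a ruling curve.

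\begin{theorem}[Giroux \cite{Giroux}, Honda \cite{Honda}]\label{thm:GH}
With this notation, the following hold.
\begin{enumerate}
\item\label{GH1} $V$ is the union of a standard neighborhood, of slope $m$, of a Legendrian core and $r$ basic slices with slopes $s_{i-1},s_i$. The signs $\epsilon_1,\dots,\epsilon_r$ of these slices determine $V$, and every sequence of signs occurs.
\item\label{GH2} $e(V)=\sum_i\epsilon_i(p_i-p_{i-1})$.
\item\label{GH3} If $s=m+1-1/k$, then the signs may be permuted without changing $V$. So in this case $V$ is determined by $s$ and $e(V)$.
\item\label{GH4} If $r\geq 1$, then attaching a bypass from the inside along a meridional ruling curve gives a solid torus with two dividing curves of slope $s_{r-1}$.
\item\label{GH5} A basic slice with slopes $a<a'$ and sign $\epsilon$ contains a boundary parallel convex torus with two dividing curves of any rational slope $c\in(a,a')$. The basic slices along the shortest path from $a$ to $c$ all have sign $\epsilon$.
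\end{enumerate}
\end{theorem}

We call $\epsilon_1,\dots,\epsilon_r$ the \emph{signs of $V$}. As usual, characteristic foliations on the boundary are matched by Giroux flexibility without further comment. We record two consequences.

\begin{lemma}\label{lem:unmixed}
If the signs of $V$ are all equal (or $r=0$), then for every integer $m'>m$ there is a contact embedding of $V$ into a standard neighborhood of slope $m'$ that preserves the core and all slopes.
\end{lemma}

\begin{proof}
By stabilizing the core, we find inside the standard neighborhood one of slope $m$, surrounded by a basic slice with slopes $m,m+1$ and either prescribed sign. Apply Items~\eqref{GH5} and~\eqref{GH1} of Theorem~\ref{thm:GH}.
\end{proof}

\begin{lemma}\label{lem:unknot}
Suppose $s=m+1-1/k$. There is a Legendrian unknot $B$ with $\tb(B)=-k$ and $|\rot(B)|=|e(V)|$. For any such $B$, every orientation preserving diffeomorphism from $V$ to the complement of a standard neighborhood of $B$ that sends the slope $m+1$ to the Seifert longitude is isotopic to a contactomorphism.
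\end{lemma}

\begin{proof}
The number $e(V)$ is a sum of $k-1$ signs, so $B$ is obtained by stabilizing the unknot with $\tb=-1$. The complement is a solid torus of slope $-1/k$. Its meridian disk is a Seifert disk for $B$, so its Euler number is $\pm\rot(B)$. Apply Item~\eqref{GH3} of Theorem~\ref{thm:GH}.
\end{proof}

When there are more dividing curves, we use the following description.

\begin{theorem}[Honda {\cite[Section~5]{Honda}}]\label{thm:nonrot}
Let $V$ be a tight solid torus with $2d$ dividing curves of slope $s$. Then $V=V_0\cup(A\times S^1)$, where $V_0$ is a solid torus with two dividing curves of slope $s$, $A$ is an annulus, and the contact structure on $A\times S^1$ is invariant in the $S^1$ direction, which has slope $s$. The dividing set of $A$ consists of two arcs that cross $A$ and $d-1$ arcs with both ends on $\partial V$.
\end{theorem}

An $S^1$-invariant contact structure on $A\times S^1$ is determined by the dividing set of $A$. If that set consists only of arcs crossing $A$, then the structure is an invariant collar of a convex torus.

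\subsection{Mixed tori}

A convex torus $T$ is \emph{mixed} if it is the common boundary of two basic slices whose union is virtually overtwisted. In Theorem~\ref{thm:GH}, the torus of slope $s_i$ is mixed whenever $\epsilon_i\neq\epsilon_{i+1}$ \cite{Honda}. Let $c$ be a Farey neighbor of the dividing slope of $T$. To \emph{split} along $T$ with slope $c$ is to cut along $T$ and glue to each new boundary component the unique tight solid torus with meridian $c$.

\begin{theorem}[Christian and Menke \cite{CM}]\label{thm:CM}
Let $W$ be an exact symplectic filling of a closed contact $3$-manifold that contains a mixed torus $T$. Then for some Farey neighbor $c$ of the dividing slope, the result of splitting along $T$ with slope $c$ has an exact filling $W'$, possibly disconnected. Moreover, $W$ is recovered from $W'$ by attaching a round $1$-handle $S^1\times D^2\times[0,1]$ along the two new solid tori.
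\end{theorem}

In particular, $T$ bounds a properly embedded solid torus in $W$ whose meridian has slope $c$, and cutting $W$ along it gives a manifold diffeomorphic to $W'$.

\subsection{Twist knots and the Whitehead link}

We need two results from \cite{ENV}: the geography contained in its Theorem~1.1, and the lemma on which its normalization of convex spheres rests.

\begin{theorem}[Etnyre, Ng, and V\'ertesi \cite{ENV}]\label{thm:ENV}
\leavevmode
\begin{enumerate}
\item\label{ENV1} $\RR(K_m)$ is $\peak{1}{0}$ for even $m\leq-2$, $\peak{-m-1}{0}$ for even $m\geq 0$, $\peak{-3}{0}$ for odd $m\leq -3$, and $\peak{-m-5}{1}$ for odd $m\geq 1$.
\item\label{ENV2} If $m\neq-1$, then every Legendrian representative of $K_m$ extends to a Legendrian representative of $K_m\cup B$ with $\tb(B)=-1$.
\end{enumerate}
\end{theorem}

The first formula below is a restatement of the generalized Jones conjecture.

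\begin{theorem}[Dynnikov and Prasolov \cite{DP}]\label{thm:DP}
For every oriented link $L$,
\[
2b(L)=-\maxsl(L)-\maxsl(L^*),\qquad \alpha(L)=-\maxtb(L)-\maxtb(L^*).
\]
\end{theorem}

The links $K_0\cup B$ and $K_{-1}\cup B$ are the two mirror images of the Whitehead link. Each has linking number zero and admits an isotopy exchanging its components. The next lemma is essentially due to Mohnke \cite{Mohnke}. We include a proof to fix the chirality and the rotation numbers.

\begin{lemma}\label{lem:whitehead}
Every Legendrian representative $\Lambda\cup B$ of $K_{-1}\cup B$ satisfies
\begin{gather}
\tb(\Lambda)+\tb(B)\leq-5,\label{eq:tb}\\
\tb(\Lambda)+|\rot(\Lambda)|+\tb(B)+|\rot(B)|\leq-4.\label{eq:sl}
\end{gather}
For $k=1,2,3,4$ there is a representative with $\tb(B)=-k$, $\tb(\Lambda)=k-5$, and both rotation numbers at most $1$ in absolute value.
\end{lemma}

\begin{proof}
We describe fronts from left to right, numbering strands from the top. Let $l_i$, $r_i$, and $\sigma_i$ denote a left cusp, a right cusp, and a crossing on strands $i$ and $i+1$. Consider
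\begin{align*}
F_1&=l_1\,l_3\,\sigma_2\,l_3\,\sigma_2\sigma_4\,r_3\,l_3\,\sigma_2\sigma_4\,r_5\,r_3\,r_1,\\
F_2&=l_1\,l_3\,l_5\,\sigma_2\sigma_4\,r_3\,\sigma_2\,l_3\,\sigma_2\sigma_4\,r_5\,r_3\,r_1.
\end{align*}
Each is a reduced alternating diagram of a two-component link, with four crossings between the components and one negative self-crossing. So both represent the same Whitehead link. The components of $F_1$ have $(\tb,|\rot|)=(-4,1)$ and $(-1,0)$, and those of $F_2$ have $(-2,1)$ and $(-3,0)$.

Switching at every crossing of $F_2$ gives a normal ruling. By \cite{Rutherford}, this link therefore has maximal total Thurston--Bennequin number $-5$. On the other hand, Theorem~\ref{thm:ENV} gives a representative of $K_0\cup B$ with total $-2$. Hence the fronts represent $K_{-1}\cup B$, which proves \eqref{eq:tb}. Either component of either front can serve as $B$, and this gives the four representatives.

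For \eqref{eq:sl}, orient the components so that the left side is the self-linking number of the transverse pushoff. With any orientation, the Whitehead link has braid index at least $3$, since a closed $2$-braid with two components and linking number zero is trivial. Also $\maxsl(K_0\cup B)\geq-2$. Theorem~\ref{thm:DP} then gives $\maxsl(K_{-1}\cup B)\leq-6+2$.
\end{proof}

\section{The Geography of Legendrian Whitehead Doubles}\label{sec:geography}

Here we deduce Theorems~\ref{thm:leg}, \ref{thm:trans}, and~\ref{thm:cable} from two statements about companion tori, whose proofs occupy Section~\ref{sec:norm}. Fix a knot $J$ and put $t=\maxtb(J)$. If a solid torus with two dividing curves represents $J$, then its Legendrian core shows that $m\leq t$, in the notation of Theorem~\ref{thm:GH}.

\begin{theorem}\label{thm:signs}
Let $V\subset(S^3,\xist)$ be a solid torus representing $J$, with two dividing curves. If $\epsilon_i\neq\epsilon_{i+1}$, then $s_i=-1/j$ for some $j\geq2$. In that case $m=t=-1$, and the Legendrian core of $V$ bounds a Lagrangian disk.
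\end{theorem}

\begin{theorem}\label{thm:normal}
Let $\Lambda$ be a Legendrian knot in the interior of a solid torus $V\subset(S^3,\xist)$. There is a pair $(V',\Lambda')$, smoothly isotopic to $(V,\Lambda)$, such that $\Lambda'$ is Legendrian with the same $\tb$ and $|\rot|$ as $\Lambda$, and:
\begin{enumerate}
\item\label{N1} $\partial V'$ is convex with two dividing curves;
\item\label{N2} if $\Lambda$ meets some meridian disk of $V$ transversely in two points, then $V'$ has slope $m+1-1/k$ for some integers $m$ and $k\geq1$, and $|e(V')|\leq1$.
\end{enumerate}
\end{theorem}

In Item~\eqref{N2}, the number $e(V')$ is a sum of $k-1$ signs. So the signs are all equal if $k\leq2$, and they are not all equal if $k\geq3$.

Define $\kappa(J)$ to be the supremum of those $k\geq1$ for which $J$ is represented by a solid torus $V$ with two dividing curves of slope $t+1-1/k$ and $|e(V)|\leq1$. The value $k=1$ is realized by a standard neighborhood. If $k$ is realized, then so is every smaller value: by Item~\eqref{GH3} of Theorem~\ref{thm:GH} we can make the signs alternate, and then discard the outer slices.

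We start with cables.

\begin{lemma}\label{lem:large}
Let $V\subset(S^3,\xist)$ be a solid torus with two dividing curves. If $V$ contains a large Legendrian knot that is smoothly isotopic in $V$ to a cable of the core, then the signs of $V$ are not all equal.
\end{lemma}

\begin{proof}
For a $(p,q)$-cable, $\tb-pq$ is the twisting of the contact planes relative to the cabling torus. So largeness is preserved by any contact embedding of $V$ in $S^3$.

Suppose the signs are equal. By Lemma~\ref{lem:unmixed}, $V$ embeds in a standard neighborhood of slope $m'$, with $m'$ as large as we like. Identify this neighborhood with that of the unknot with $\tb=-1$. The cable becomes a Legendrian $(p,q')$ torus knot with $q'=q-p(m'+1)\leq-2$ and $\tb>pq'$. This is impossible, since such a torus knot has $\maxtb=pq'$ \cite{EH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cable}]
By Theorem~\ref{thm:normal}, we may assume that the large cable lies in a companion torus $V$ with two dividing curves. By Lemma~\ref{lem:large} and Theorem~\ref{thm:signs}, we have $m=t=-1$ and the core bounds a Lagrangian disk.

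To find $q$, choose $k$ so that the slope of $V$ lies in $[-1/k,-1/(k+1))$. By Theorem~\ref{thm:signs}, all slices beyond the slope $-1/k$ have the same sign. So by Items~\eqref{GH1} and~\eqref{GH5} of Theorem~\ref{thm:GH}, $V$ embeds in an abstract tight solid torus of slope $-1/(k+1)$. By Lemma~\ref{lem:unknot}, this is the exterior of a Legendrian unknot, with the same longitude. We obtain a Legendrian $(p,q)$ torus knot with $\tb>pq$. Bennequin's inequality excludes $q\geq1$, and \cite{EH} excludes $q\leq-2$. Hence $q=-1$.
\end{proof}

\begin{proposition}\label{prop:wide}
The knot $J$ is wide if and only if $\kappa(J)\geq3$. In that case $t=-1$.
\end{proposition}

\begin{proof}
Suppose $J$ is wide. The $(2,-1)$-cable meets a meridian disk twice, so we may place its large representative in a solid torus as in Item~\eqref{N2} of Theorem~\ref{thm:normal}. By Lemma~\ref{lem:large}, the signs are not all equal. Thus $k\geq3$, and $m=t=-1$ by Theorem~\ref{thm:signs}. So $\kappa(J)\geq3$.

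Conversely, suppose $\kappa(J)\geq3$. Then $J$ is represented by a solid torus $V$ of slope $t+1-1/3$ with $e(V)=0$, and $t=-1$ by Theorem~\ref{thm:signs}. Let $\Lambda$ be the unknot with $\tb=-1$, and let $C$ be a ruling curve of slope $-2$ on the boundary of its standard neighborhood. Then $C$ is an unknot with $\tb=-3$ and $\rot=0$. The link $\Lambda\cup C$ is the $(2,-4)$ torus link, so $\Lambda$ is the $(2,-1)$-cable of the core of the exterior of $C$. By Lemma~\ref{lem:unknot}, this exterior is contactomorphic to $V$ by a map preserving longitudes. The image of $\Lambda$ is a $(2,-1)$-cable of $J$ with $\tb=-1$.
\end{proof}

We turn to doubles. The argument applies to any knot $P$ in the exterior of an unknot $B$ that meets a disk bounded by $B$ in two points of opposite sign. Write $P(J)$ for the satellite with pattern $P$, and $P_j$ for the result of adding $j$ right-handed full twists to $P$ along the disk. Let $\RR_k(P)$ be the set of pairs $(\tb(\Lambda),|\rot(\Lambda)|)$, where $\Lambda\cup B$ runs over the Legendrian representatives of $P\cup B$ with $\tb(B)=-k$ and $|\rot(B)|\leq1$.

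\begin{proposition}\label{prop:transfer}
For every such pattern $P$ and every knot $J$,
\[
\RR(P(J))=\bigcup_{1\leq k\leq\kappa(J)}\RR_k(P_{-t-1}).
\]
\end{proposition}

\begin{proof}
The pattern bounds a Seifert surface inside the solid torus. So $\tb$ and $|\rot|$ of a Legendrian pattern do not depend on how the contact solid torus is embedded in $S^3$.

Let $V$ represent $J$ and have two dividing curves of slope $t+1-1/k$, with $|e(V)|\leq1$. Both $e(V)$ and the rotation number of an unknot with $\tb=-k$ have the parity of $k-1$. So Lemma~\ref{lem:unknot} identifies $V$ with the exterior of any Legendrian unknot $B$ with $\tb(B)=-k$ and $|\rot(B)|\leq1$. The identification sends the slope $0$ to the slope $-t-1$, and therefore sends $P(J)$ to $P_{-t-1}$. It follows that the Legendrian realizations of the pattern in $V$ give exactly the pairs in $\RR_k(P_{-t-1})$. This shows that the right side is contained in the left.

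For the other inclusion, take any pair in $\RR(P(J))$. By Theorem~\ref{thm:normal}, it is realized in a companion torus $V$ of slope $m+1-1/k$ with $|e(V)|\leq1$ and $m\leq t$. If $m=t$, then $k\leq\kappa(J)$ and the pair lies in $\RR_k(P_{-t-1})$. If $m<t$, then the signs of $V$ are all equal by Theorem~\ref{thm:signs}. By Lemma~\ref{lem:unmixed}, $V$ then embeds in a standard neighborhood of slope $t$, so the pair lies in $\RR_1(P_{-t-1})$.
\end{proof}

Passing between Legendrian patterns and Legendrian twist knots in the case $k=1$ is already part of the method of \cite{EV}.

\begin{proof}[Proof of Theorem~\ref{thm:leg}]
In Proposition~\ref{prop:transfer}, the pattern $P_{-t-1}$ is $K_\ell$, where $\ell=2(n-t)-2$ for $D_+(J,n)$ and $\ell=2(n-t)-3$ for $D_-(J,n)$. Clearly $\RR_k(K_\ell)\subset\RR(K_\ell)$ for all $k$. If $\ell\neq-1$, then $\RR_1(K_\ell)=\RR(K_\ell)$ by Item~\eqref{ENV2} of Theorem~\ref{thm:ENV}. So the double has the same range as $K_\ell$, and Item~\eqref{ENV1} of that theorem gives the first two statements.

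The remaining case $\ell=-1$ is the knot $D_-(J,t+1)$. We compute $\RR_k(K_{-1})$ from Lemma~\ref{lem:whitehead}. By \eqref{eq:tb}, we always have $\tb(\Lambda)\leq k-5$. For $k=1,2$ we have $\tb(B)+|\rot(B)|=-1$, so \eqref{eq:sl} gives $\tb(\Lambda)+|\rot(\Lambda)|\leq-3$. For every $k$ we have $\tb(\Lambda)+|\rot(\Lambda)|\leq-1$, since $\Lambda$ is an unknot. For $k\leq 4$, the representatives in the lemma and their stabilizations realize all pairs allowed by these bounds. Thus for $k=1,2,3,4$ the sets $\RR_k(K_{-1})$ are
\[
\peak{-4}{1}\subset\peak{-3}{0}\subset\peak{-2}{1}\subset\peak{-1}{0},
\]
and for $k>4$ they are contained in $\peak{-1}{0}$. This proves the third statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Every transverse knot is a pushoff of a Legendrian knot, so $\maxsl$ is the maximum of $\tb+|\rot|$. The formulas for $\maxsl$ can now be read from Theorem~\ref{thm:leg}. The only deviation occurs for $D_-(J,t+1)$ with $\kappa(J)\geq3$, where $\maxsl$ is $-1$ rather than $-3$. By Proposition~\ref{prop:wide}, this is the case where $J$ is wide and $n=0$.

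The mirror of $D_+(J,n)$ is $D_-(J^*,-n)$. So Theorem~\ref{thm:DP} gives
\[
b(D_+(J,n))=1+\max(n-t,0)+\max(-n-t^*-1,0),
\]
except that the value is smaller by one when $J^*$ is wide and $n=0$. The interval $[t,-t^*-1]$ has length $\alpha(J)-1$, so the right side equals $\alpha(J)+\dist(n,[t,-t^*-1])$. In the exceptional case $t^*=-1$, so $n=0$ lies in this interval and $b=\alpha(J)-1$. The statement for $D_-$ follows by taking mirror images.
\end{proof}

\begin{remark}
In the same way, Theorems~\ref{thm:leg} and~\ref{thm:DP} give the arc index:
\[
\alpha(D_+(J,n))=
\begin{cases}
2\alpha(J)+1+2\max(t-n,0) & n\leq-t^*-2,\\
2\alpha(J)+2-\min(\kappa(J^*),4) & n=-t^*-1,\\
2\alpha(J)+2+2(n+t^*) & n\geq-t^*.
\end{cases}
\]
A knot that is not slice has $\kappa\leq2$. We do not know whether it must have $\kappa=1$. The answer does not affect Theorem~\ref{thm:trans}.
\end{remark}

\section{Normalizing the Companion Torus}\label{sec:norm}

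It remains to prove Theorems~\ref{thm:signs} and~\ref{thm:normal}. We first restrict the signs of a solid torus in $S^3$. We then reduce the number of its dividing curves, and finally simplify its meridian disk.

\subsection{The signs of the basic slices}

We apply Theorem~\ref{thm:CM} to the standard $4$-ball. Finding the possible splitting slopes is the usual way to use that theorem; see \cite{ER} for the case of lens spaces.

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
Let $T\subset V$ be the torus of slope $s_i$. It is mixed, and $m<s_i<m+1$. By Theorem~\ref{thm:CM}, $T$ bounds a properly embedded solid torus $H\subset B^4$ whose meridional slope $c$ is a Farey neighbor of $s_i$. Since $s_i$ is not an integer, $c\neq\infty$.

The solid torus $H$ separates $B^4$ into two pieces $W_1$ and $W_2$. The boundary of $W_1$ is the union of $H$ and the solid torus bounded by $T$ in $V$. Its first homology is finite, because $c\neq\infty$. The boundary of $W_2$ is the result of $c$-surgery on $J$. The Mayer--Vietoris sequence gives
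\[
H_a(W_1)\oplus H_a(W_2)\cong H_a(H)\qquad\text{for all } a\geq1.
\]
So one of the pieces, say $W$, has the homology of a circle. Then $H_1(W,\partial W)\cong H^3(W)=0$, and so $H_1(\partial W)$ surjects onto $H_1(W)\cong\mathbb Z$. This forces $W=W_2$ and $c=0$.

The Seifert longitude of $T$ therefore bounds a disk in $H$, so $J$ is smoothly slice. The slice--Bennequin inequality \cite{Rudolph93} gives $m\leq t\leq-1$, so $s_i<0$. Since $s_i$ is a nonintegral Farey neighbor of $0$, we have $s_i=-1/j$ with $j\geq2$. Hence $m=t=-1$.

Let $L$ be the Legendrian core of $V$, and $N(L)$ its standard neighborhood.

\begin{claim}
The contact boundary of $W_2$ is contact $(+1)$-surgery on $L$.
\end{claim}

\begin{proof}[Proof of Claim]
This boundary is obtained from $S^3$ by replacing the inside of $T$ with a tight solid torus $S$ that has meridian $0$ and dividing slope $-1/j$. These slopes are Farey neighbors, so $S$ is a standard neighborhood of a Legendrian knot. Successive stabilizations of that knot have standard neighborhoods with slopes $-1/(j-1),\dots,-1/2,-1$, and we may choose the signs of the basic slices between them freely. Choose them to agree with the signs of the slices between $T$ and $\partial N(L)$. Then $\partial W_2$ is the union of the complement of $N(L)$ and a tight solid torus $S'$ with meridian $0$ and dividing slope $-1$. Since $\tb(L)=-1$, this is contact $(+1)$-surgery.
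\end{proof}

We finish as Conway, Etnyre, and Tosun do in \cite{CET}. Attach a Weinstein $2$-handle to the exact filling $W_2$ along the core of $S'$. This cancels the surgery \cite{DG}, and gives an exact filling of $(S^3,\xist)$ in which $L$ bounds the Lagrangian cocore. By \cite{Gromov,McDuff}, this filling is the standard ball up to deformation.
\end{proof}

\subsection{The number of dividing curves}

Call two pairs $(V,\Lambda)$ and $(V',\Lambda')$ in $S^3$ \emph{equivalent} if they are smoothly isotopic and the Legendrian knots have the same $\tb$ and $|\rot|$. We do not require $\Lambda$ and $\Lambda'$ to be Legendrian isotopic. This freedom lets us remove extra dividing curves without finding any bypass outside $V$. The construction is Honda's template attaching \cite{Honda}.

\begin{lemma}\label{lem:two}
Every pair $(V,\Lambda)$ is equivalent to one in which the solid torus has convex boundary with two dividing curves.
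\end{lemma}

\begin{proof}
Perturb $\partial V$ to be convex, and write $V=V_0\cup(A\times S^1)$ as in Theorem~\ref{thm:nonrot}. Suppose $d>1$. On the outer boundary of $A$, some endpoint of a crossing arc is adjacent to an endpoint of a noncrossing arc. Glue to $A$, abstractly, an annulus whose dividing set joins these two points and carries all the other endpoints straight across. This creates no closed curve, and leaves two crossing arcs and $d-2$ others. After $d-1$ such steps we have an annulus $A'\supset A$ whose dividing set consists of two crossing arcs.

The $S^1$-invariant contact structure on $A'\times S^1$ is an invariant collar of $\partial V_0$. Since $\partial V_0$ is convex, it has such a collar in $S^3$. So there is a contact embedding
\[
\phi\colon V_0\cup(A'\times S^1)\to S^3
\]
that is the identity on $V_0$. Let $V'$ be its image, and let $\Lambda'=\phi(\Lambda)$.

By uniqueness of collars, $\phi|_V$ is smoothly isotopic to the inclusion. Hence $(V',\Lambda')$ is smoothly isotopic to $(V,\Lambda)$, and $\tb(\Lambda')=\tb(\Lambda)$. A global trivialization of $\xist$ agrees with its pullback under $\phi$ on $V_0$, which is a deformation retract of $V$. So the two trivializations are homotopic over $V$, and $\rot(\Lambda')=\rot(\Lambda)$.
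\end{proof}

\subsection{The twice-punctured meridian disk}

The next lemma is the bypass argument of \cite[Section~4.1]{ENV}, carried out in a companion torus.

\begin{lemma}\label{lem:parallel}
Let $V$ be a tight solid torus with two dividing curves, whose slope has denominator $p\geq2$. Let $\Lambda$ be a Legendrian knot in its interior that meets a meridian disk transversely in two points. Then either $|e(V)|\leq1$, or $V$ can be shrunk, by an isotopy in the complement of $\Lambda$, to a solid torus with two dividing curves whose slope has smaller denominator.
\end{lemma}

\begin{proof}
Let $N$ be a thin standard neighborhood of $\Lambda$. Give $\partial V$ and $\partial N$ meridional rulings. Choose a convex meridian disk $D$ of $V$ that is bounded by a ruling curve and meets $N$ in two disks $d_1,d_2$ bounded by ruling curves. By tightness, the dividing set $\Gamma_D$ consists of $p$ arcs and no closed curves. Each $\partial d_i$ has $\tb=-1$, so $d_i$ meets $\Gamma_D$ in a single arc.

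Call an arc of $\Gamma_D$ \emph{outermost} if it cuts off a half-disk containing no other arc. Suppose some outermost arc misses $d_1\cup d_2$. Its half-disk also misses $d_1\cup d_2$, because each $d_i$ meets $\Gamma_D$. The Legendrian realization principle then gives a bypass for $\partial V$, along a meridional ruling curve, that is disjoint from $\Lambda$. By Item~\eqref{GH4} of Theorem~\ref{thm:GH}, attaching it lowers the denominator of the slope.

Otherwise there are at most two outermost arcs. Then the tree dual to $\Gamma_D$ has only two leaves, so the arcs are parallel. The components of $D\setminus\Gamma_D$ form a row of disks with alternating signs, and hence $|e(V)|\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Item~\eqref{N1} is Lemma~\ref{lem:two}. For Item~\eqref{N2}, consider all equivalent pairs whose solid torus has two dividing curves. Among them choose $(V',\Lambda')$ so that the denominator $p$ of the slope $s$ is as small as possible. If $p=1$, we take $k=1$, and $e(V')=0$. If $p\geq2$, then $|e(V')|\leq1$ by Lemma~\ref{lem:parallel}.

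Put $m=\lfloor s\rfloor$, and choose $k\geq1$ with
\[
m+1-\frac1k\leq s<m+1-\frac1{k+1}.
\]
We must show that equality holds on the left. Suppose not. Then $s$ lies strictly between two Farey neighbors with denominators $k$ and $k+1$, so $p\geq2k+1$. The path to $s$ passes through $s_{k-1}=m+1-1/k$, and none of its later vertices has the form $-1/j$. By Theorem~\ref{thm:signs}, we get $\epsilon_k=\dots=\epsilon_r$. Item~\eqref{GH2} of Theorem~\ref{thm:GH} now gives
\[
|e(V')|=\bigl|\epsilon_1+\dots+\epsilon_{k-1}+\epsilon_k(p-k)\bigr|\geq(p-k)-(k-1)\geq2,
\]
a contradiction. Therefore $s=m+1-1/k$.
\end{proof}

\end{document}
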